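# The parabolic Krylov–Safonov inequality under a Ricci lower bound, and the sharpness of the Cordes condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Kim and Lee proved a Harnack inequality for nondivergence parabolic operators on manifolds with Ric ≥ 0, assuming an additional comparison inequality for the operator applied to distance functions. We remove that assumption for all measurable coefficients satisfying the Cordes condition, in particular when $|A-I|\le\kappa<1$. We also allow negative Ricci lower bounds, and we replace the exponent $n+1$ of the source term by any $p>(n+2)/2$, which is the optimal range. Counterexamples with Ric > 0 show that the constant 1 is sharp in every dimension $n\ge5$. Consequently, the critical ellipticity ratio for the Harnack inequality under Ric ≥ 0 is $1+2/\sqrt n+2/n+O(n^{-3/2})$.

## 1. Introduction

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$. Let $A=A(x,t)$ be a measurable field of symmetric endomorphisms of $TM$ with $0<\lambda\le A\le\Lambda$. Put
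$$Lu=\operatorname{tr}(A\circ D^2u),\qquad \mathcal Lu=Lu-u_t .$$
We write $|A|$ for the Hilbert–Schmidt norm, $|E|$ for volume, and $\|f\|_{p,E}=(|E|^{-1}\int_E|f|^p)^{1/p}$. Set
$$Q=B_{2R}(x_0)\times(0,4R^2],\quad Q^-=B_R(x_0)\times(R^2,2R^2],\quad Q^+=B_R(x_0)\times(3R^2,4R^2].$$
The Harnack and weak Harnack inequalities, for smooth $u\ge0$ on $Q$, are
$$\sup_{Q^-}u\le C\Big(\inf_{Q^+}u+R^2\|\mathcal Lu\|_{p,Q}\Big),\tag{H$_p$}$$
$$\|u\|_{\nu,Q^-}\le C\Big(\inf_{Q^+}u+R^2\|(\mathcal Lu)^+\|_{p,Q}\Big).\tag{W$_p$}$$

### Known results

In $\mathbb R^n$ these inequalities are due to Krylov and Safonov [KS]. The elliptic version was proved by Cabré [Ca] for nonnegative sectional curvature, and by Wang and Zhang [WZ] under a sectional curvature lower bound. Kim [K] replaced Cabré's hypothesis by two conditions on the distance functions $d_y$. The first is $\Delta d_y\le(n-1)/d_y$ for all $y$, which is equivalent to Ric ≥ 0. The second is
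$$Ld_y\le a_L/d_y\quad\text{off }\operatorname{Cut}(y)\cup\{y\},\ \text{for all }y\in M.\tag{D}$$

Kim, Kim and Lee [KKL] proved (H$_{n+1}$) and (W$_{n+1}$) under Ric ≥ 0 and (D). Kim and Lee [KL] treated viscosity solutions under a sectional curvature lower bound, with an exponent $p\ge n+1$.

Under a Ricci bound alone, Harnack inequalities are known for the heat equation [LY], for divergence form operators [SC], and for isotropic operators such as the normalized $p$-Laplacian [BGM, JL]. The results of [JL] for general uniformly parabolic operators still assume a sectional curvature bound. I know of no earlier theorem or counterexample for measurable nondivergence coefficients under a Ricci bound alone.

### New results

The parabolic *Cordes condition*, with constants $\tau>0$ and $0\le\kappa<1$, is
$$\operatorname{tr}A+\tau\ \ge\ \sqrt{n+1-\kappa^2}\,\sqrt{|A|^2+\tau^2}.\tag{C}$$
Equivalently, at each point there is $\gamma>0$ with
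$$|\gamma A-I|^2+(\gamma\tau-1)^2\le\kappa^2 .\tag{C$'$}$$
One can take $\gamma=(\operatorname{tr}A+\tau)/(|A|^2+\tau^2)$. In particular, (C) holds if $|A-I|\le\kappa$.

**Theorem 1.** Suppose $\operatorname{Ric}\ge-(n-1)K$ with $K\ge0$, and that $A$ satisfies (C). Let $p>(n+2)/2$. Then (H$_p$) and (W$_p$) hold whenever $KR^2\le1$, with $C,\nu>0$ depending only on $n,\tau,\kappa,p$.

Neither (D), nor a sectional curvature bound, nor a volume lower bound is assumed. The range of $p$ is optimal even for the Euclidean heat operator, since $W^{2,1}_p$ does not embed in $L^\infty$ for $p\le(n+2)/2$. The theorem contains the elliptic Harnack inequality under the classical Cordes condition $(\operatorname{tr}A)^2\ge(n-\kappa^2)|A|^2$: multiply $L$ by $\operatorname{tr}A/|A|^2$.

**Theorem 2.** Let $n\ge5$, and prescribe one of the following constraints:

* (a) $|A-I|\le\kappa$, for a given $\kappa>1$;
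* (b) $1-\omega\le A\le1+\omega$, for a given $\omega\in((n-3)^{-1/2},1)$.

Then there are a complete $n$-manifold with Ric > 0, a point $o$, and a smooth, time-independent, uniformly elliptic $A$ obeying the constraint, with the following property. For some $c,\alpha>0$ and all large $R$, there is a positive solution of $Lu=0$ in $B_{4R}(o)$ with
$$\sup_{B_R(o)}u\ge cR^\alpha\inf_{B_R(o)}u .$$
In dimension 4, there is a complete manifold with Ric > 0 and a smooth uniformly elliptic $A$ for which the scale-invariant Harnack inequality for $\mathcal Lu=0$ fails.

Thus (D) cannot simply be deleted from the theorem of [KKL].

**Corollary.** Let $\Theta_n$ be the supremum of the ratios $\Lambda/\lambda$ for which Ric ≥ 0 alone implies the Harnack inequality for $\mathcal Lu=0$, with $C=C(n,\lambda,\Lambda)$. For $n\ge5$,
$$\frac{\sqrt n+1}{\sqrt n-1}\le\Theta_n\le\frac{\sqrt{n-3}+1}{\sqrt{n-3}-1}.$$

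The lower bound follows from (C′) with $\tau=1/\gamma=(\lambda+\Lambda)/2$. The upper bound is Theorem 2(b).

When (D) does hold, the method lowers the exponent of [KKL] for arbitrary ellipticity.

**Theorem 3.** Suppose Ric ≥ 0, $A$ is smooth, and (D) holds. Then (H$_p$) and (W$_p$) hold for some $p<n+1$, with $p,C,\nu$ depending only on $n,\lambda,\Lambda,a_L$.

I do not settle the endpoint $\kappa=1$, or the sharp constant in dimensions 3 and 4.

**Remark.** The hypotheses of Theorem 1 do not imply (D), however small $\kappa>0$ is. Take the Ricci-flat Schwarzschild metric $dr^2+f^2g_{S^2}+h^2d\theta^2$, where $f'=h=(1-2/f)^{1/2}$. Let $y$ lie radially outward from $x$. The eigenvalue of $D^2d_y(x)$ on the fibre with warping function $\phi$ is
$$-\phi'/\phi+\Big(\phi^2\int_{r(x)}^{r(y)}\phi^{-2}\Big)^{-1}.$$
So as $y\to\infty$,
$$D^2d_y(x)\to f^{-2}\operatorname{diag}\big(0,\tfrac1{1+h},\tfrac1{1+h},-\tfrac1h\big).$$
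If $h(x)>1-\kappa$ and $A(x)=\operatorname{diag}(1,1,1,1-\kappa)$, then $d_yLd_y(x)\to+\infty$.

### Method and credit

The ABP method of [Ca, KKL] uses pointwise bounds on $Ld_y$, which are unavailable here. We instead combine Bochner's formula with the $L^2$ argument of Cordes, Miranda and Talenti. This gives a reverse Hölder inequality for Green's functions, which we improve by Gehring's lemma, following Fabes and Stroock [FS].

The resulting maximum principle tolerates barriers whose Hessians are controlled only on average. We build such barriers from Cheeger–Colding splitting maps. We then chain them using a quantitative form of the Colding–Naber argument for a.e. convexity of the regular set [CN].

The final covering argument is that of Krylov and Safonov, in the stacked form used by Imbert and Silvestre. The counterexamples start from doubly warped metrics of the type introduced by Nabonnand and Wei.

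## 2. Conventions and quoted results

In Sections 2–5 we scale so that $R=1$ and $\operatorname{Ric}\ge-(n-1)$. We assume (C), and until the end of Section 5 we assume that $A$ is smooth. These hypotheses persist when a radius $r\le1$ is parabolically rescaled to 1. Constants depend only on $n,\tau,\kappa$ unless indicated. A subsolution is a $C^{2,1}$ function with $\mathcal Lu\ge0$, and a supersolution is one with $\mathcal Lu\le0$.

For $z=(x,t)$ put
$$P_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r(z)=B_r(x)\times(t-r^2,t].$$
The $P_r$ are the balls of the parabolic metric $\max(d(x,y),|t-s|^{1/2})$. We use Bishop–Gromov volume comparison freely.

By (C′), both $\gamma$ and the eigenvalues of $A$ lie between positive constants. With $H=\Delta-\tau^{-1}\partial_t$, Cauchy–Schwarz gives
$$|\gamma\mathcal L\phi-H\phi|\le\kappa\big(|D^2\phi|^2+\tau^{-2}\phi_t^2\big)^{1/2}.\tag{1}$$

Integrating Bochner's formula against the square of a Lipschitz cutoff gives, for $r\le1$,
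$$\|D^2\psi\|_{2,B_r(y)}\le\frac Cr\sup_{B_{2r}(y)}\big(|\nabla\psi|+|\Delta\psi|\big).\tag{2}$$

Call $B_s(y)$ *$\varepsilon$-Euclidean* if, for some $1\le k\le n$, its Gromov–Hausdorff distance to a ball of radius $s$ in $\mathbb R^k$ is less than $\varepsilon s$. We use the following results.

**(T1) Cutoffs** ([CC1, Theorem 6.33] and a covering). For bounded $E\subset M$ and $\delta\le1$, there is a smooth $0\le\eta\le1$ that equals 1 on $E$, is supported in the $\delta$-neighbourhood of $E$, and satisfies $|\nabla\eta|^2+|\Delta\eta|\le C\delta^{-2}$.

**(T2) Sobolev inequality** ([SC], applied to $M\times\mathbb R$). For $\phi\in C_c^\infty(P_2)$,
$$\|\phi\|_{2(n+1)/(n-1),P_2}\le C\,\big\||\nabla\phi|+|\phi_t|+|\phi|\big\|_{2,P_2}.$$

**(T3) Local Gehring lemma in doubling spaces** ([ZG] and a covering). Let $r\le1/4$ and $s>1$, and let $\rho\ge0$ be bounded on $P_{4r}(z)$. Suppose
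$$\|\rho\|_{s,P_{r'}(z')}\le C_0\|\rho\|_{1,P_{3r'}(z')}\quad\text{whenever }P_{3r'}(z')\subset P_{4r}(z).$$
Then $\|\rho\|_{q,P_r(z)}\le C\|\rho\|_{1,P_{4r}(z)}$, where $q>s$ and $C$ depend only on $n,s,C_0$.

**(T4) Splitting maps** ([CC1, §6]). Given $\beta>0$, the following holds for all sufficiently small $\varepsilon$. If $\operatorname{Ric}\ge-(n-1)\varepsilon$ and $B_{1/\sqrt\varepsilon}(x)$ is $\varepsilon$-Euclidean, there is a harmonic map $h:B_8(x)\to\mathbb R^k$ with
$$|\nabla h|\le C(n),\qquad \big||h|-d_x\big|\le\beta,\qquad \|G-I\|_{1,B_8(x)}+\|D^2h\|_{2,B_8(x)}\le\beta .$$
Here $G_{ij}=\langle\nabla h_i,\nabla h_j\rangle$.

**(T5) Regular points** ([CC2, §1 and Theorem 2.1]). Pointed $n$-manifolds with $\operatorname{Ric}\ge-(n-1)$ and normalized volume subconverge in the measured Gromov–Hausdorff sense. At almost every point of the limit, all tangent cones equal one Euclidean space $\mathbb R^k$, $k\le n$.

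**(T6) Segment inequality** ([CC1, Theorem 2.11]). Let $\gamma_{yz}$ be the a.e. unique minimizing geodesic from $y$ to $z$. For Borel $E\subset B_8(x)$,
$$\int_{B_4(x)\times B_4(x)}\operatorname{length}(\gamma_{yz}\cap E)\,dy\,dz\le C|B_4(x)|\,|E|.$$

**(T7) Hölder continuity along geodesics** ([CN, Theorem 1.1]). There are $\alpha,r_0,C>0$ depending only on $n$ with the following property. If $c:[0,\ell]\to M$ is a unit speed minimizing geodesic, $s<r_0\sigma\ell$, and $t,t'\in[\sigma\ell,(1-\sigma)\ell]$, then
$$d_{GH}\big(B_s(c(t)),B_s(c(t'))\big)\le\frac C{\sigma\ell}\,s\,|t-t'|^\alpha .$$

## 3. A maximum principle

**Lemma 1.** Let $r\le1$. Let $\rho\ge0$ be bounded on $P_{2r}(z)$, with $\int\rho\,\mathcal L\phi=0$ for all $\phi\in C_c^\infty(P_{2r}(z))$. Then $\|\rho\|_{2,P_r(z)}\le C\|\rho\|_{1,P_{2r}(z)}$.

*Proof.* Take $r=1$ and normalize the measure so that $|P_2|=1$. Let $\|\cdot\|$ be the norm of $L^2(M\times\mathbb R)$.

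For $\mu\ge n$ put $H_\mu=H-\mu$. For $\phi\in C_c^\infty(M\times\mathbb R)$, integration by parts and Bochner's formula give
$$\begin{aligned}\|H_\mu\phi\|^2&=\|\Delta\phi\|^2+\tau^{-2}\|\phi_t\|^2+2\mu\|\nabla\phi\|^2+\mu^2\|\phi\|^2\\&\ge\|D^2\phi\|^2+\tau^{-2}\|\phi_t\|^2+\mu\|\nabla\phi\|^2+\mu^2\|\phi\|^2.\end{aligned}\tag{3}$$
Moreover, $H_\mu C_c^\infty$ is dense in $L^2$. This follows from the Fourier transform in $t$ and the essential self-adjointness of $\Delta$ on a complete manifold.

Put $\psi=\rho/\gamma$, $X(s)=\|\psi1_{P_s}\|$ and $\beta=(1-\kappa)/8$. We may assume $X(1)>0$. Fix $1\le s<s'\le3/2$ and let $\delta=s'-s$. By (T1), choose $\eta\in C_c^\infty(P_{s'})$ with $0\le\eta\le1$, $\eta=1$ on $P_s$, and $|\nabla\eta|^2+|H\eta|\le C\delta^{-2}$.

Let $g=\psi1_{P_s}/X(s)$ and $\mu=C_1\delta^{-2}$. Choose $v\in C_c^\infty$ with $\|H_\mu v-g\|\le\beta$, and set $\phi=\eta v$. Then
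$$H_\mu\phi-g=\eta(H_\mu v-g)+2\langle\nabla\eta,\nabla v\rangle+vH\eta .$$
By (3), $\|\nabla v\|\le2\mu^{-1/2}$ and $\|v\|\le2/\mu$. Hence $\|H_\mu\phi-g\|\le2\beta$ if $C_1$ is large. By (1) and (3),
$$\|\gamma\mathcal L\phi-H\phi\|\le\kappa(1+2\beta).$$

Now $\int\psi g=X(s)$, and
$$0=\int\psi\,\gamma\mathcal L\phi=\int_{P_{s'}}\psi\,\big[g+(H_\mu\phi-g)+\mu\phi+(\gamma\mathcal L\phi-H\phi)\big].$$
Since $2\beta+\kappa(1+2\beta)\le1-4\beta$, we obtain
$$X(s)\le(1-4\beta)X(s')+\mu\int\psi|\phi| .$$

By (3) and (T2), the $L^{2(n+1)/(n-1)}$ norm of $\phi$ is at most $C$. Hölder's inequality therefore gives
$$\int\psi|\phi|\le C\|\psi\|_{1,P_2}^{2/(n+1)}X(s')^{(n-1)/(n+1)}.$$
By Young's inequality,
$$X(s)\le(1-\beta)X(s')+C(s'-s)^{-n-1}\|\psi\|_{1,P_2}.$$
Iterate along $s_j=(3-\theta^j)/2$, where $\theta<1$ and $\theta^{n+1}>1-\beta$. This gives $X(1)\le C\|\psi\|_{1,P_2}$. ∎

By (T3) there is $q>2$ such that
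$$\|\rho\|_{q,P_r(z)}\le C\|\rho\|_{1,P_{4r}(z)}\tag{4}$$
for bounded nonnegative adjoint solutions on $P_{4r}(z)$, $r\le1/4$. Let $m=q/(q-1)<2$. For a function $F$, extended by zero outside its domain, define
$$[F]_r=\sup_z\|F\|_{m,P_r(z)},\qquad \|F\|_*=\sum_{j\ge0}4^{-j}[F]_{2^{-j}} .$$

**Lemma 2.** Let $\Omega\subset M$ be bounded and open, and let $T\le4$. Let $u$ be $C^{2,1}$ in $\Omega\times(0,T]$, continuous on its closure, and nonpositive on its parabolic boundary. If $\mathcal Lu\ge-|F|$ on $\{u>0\}$, then $u\le C\|F\|_*$.

*Proof.* Fix $z_0\in\Omega\times(0,T]$, with time coordinate $t_0$. Let $\Omega'$ be a smooth bounded domain, possibly all of $M$, containing the 10-neighbourhood of $\Omega$. Let $\rho(y,s)$, $s<t_0$, be the Dirichlet Green's function of $\mathcal L$ on $\Omega'$ with pole $z_0$. It is a smooth nonnegative adjoint solution, and $\int\rho(y,s)\,dy\le1$ by the maximum principle.

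For $\delta>0$ choose a smooth convex $\chi$ with $\chi=0$ on $(-\infty,\delta]$, $0\le\chi'\le1$ and $\chi(s)\ge s-2\delta$. Then $\chi(u)$ vanishes near the parabolic boundary, and $\mathcal L\chi(u)\ge-|F|$. Apply Green's representation and let $\delta\to0$ to get
$$u(z_0)\le\int_{\Omega\times(0,t_0)}\rho|F| .$$

For $r=2^{-j}$, consider the slab $S_j=\Omega\times\{r^2\le t_0-s\le4r^2\}$. Cover it by balls $P_{r/8}(z_i)$, $z_i\in S_j$, such that the balls $P_{r/2}(z_i)$ have bounded overlap. The larger balls lie in $\Omega'\times\{3r^2/4<t_0-s<5r^2\}$. Hölder's inequality and (4) give
$$\int_{S_j}\rho|F|\le C[F]_{r/8}\sum_i\int_{P_{r/2}(z_i)}\rho\le Cr^2[F]_{r/8}.$$
Now sum over $j\ge0$. ∎

We need two bounds for $\|F\|_*$. First, suppose $F$ is supported in $Q$, $p\ge m$ and $p>(n+2)/2$. Then $[F]_r\le Cr^{-(n+2)/p}\|F\|_{p,Q}$, so
$$\|F\|_*\le C_p\|F\|_{p,Q}.\tag{5}$$

Second, suppose $F$ is supported in $D=B_5(x)\times[t,t+2]$ and $[F]_r\le C_0/r$ for $r\le1$. Then
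$$\|F\|_*\le\sum_{j\ge0}4^{-j}\min\big(C_02^j,\ C2^{j(n+2)/m}\|F\|_{m,D}\big).\tag{6}$$
For fixed $C_0$, the right side tends to 0 as $\|F\|_{m,D}\to0$.

**Lemma 3.** For each $\beta>0$ there is $\delta(\beta)\in(0,1)$ with the following property. Let $r\le1$, and let $v\le1$ be a subsolution on $\overline{Q_r(z)}$ with
$$|\{v>0\}\cap Q_r(z)|\le\delta(\beta)|Q_r(z)|.$$
Then $v\le\beta$ on $Q_{r/2}(z)$.

*Proof.* Take $r=1$ and let $E=\{v>0\}\cap Q_1$. Let $\eta=\eta_1(x)\eta_2(t)$ be a cutoff that equals 1 on $Q_{1/2}$ and vanishes on the parabolic boundary of $Q_1$, with $\eta_1$ from (T1).

The function $w=v+\eta-1$ is nonpositive on that boundary, and $\{w>0\}\subset E$. So Lemma 2 applies to $w$ with
$$F=C(1+|D^2\eta_1|)1_E .$$
By (2), $[F]_s\le C/s$ for $s\le1$. By (2) and Hölder's inequality, $\|F\|_{m,Q_1}\le C\delta^{1/m-1/2}$. Since $m<2$, (6) gives $w\le\beta$ for small $\delta$. ∎

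## 4. Propagation of positivity

We first propagate positivity inside an almost Euclidean ball.

**Lemma 4.** There are $\varepsilon_0\in(0,1/144)$ and $c_0\in(0,1)$ with the following property. Let $B_s(x)$ be $\varepsilon_0$-Euclidean, $s\le1$, and put $r=\sqrt{\varepsilon_0}\,s$. Let $u\ge0$ be a supersolution on $\overline{B_{5r}(x)}\times[0,T]$, where $r^2\le T\le2r^2$. If $u(\cdot,0)\ge1$ on $B_r(x)$, then $u(\cdot,T)\ge c_0$ on $B_{2r}(x)$.

*Proof.* Rescale to $r=1$. On $\mathbb R^k\times[0,2]$ put
$$\vartheta=\tfrac14+8t,\qquad y=|\xi|^2/\vartheta,\qquad b(\xi,t)=(4\vartheta)^{-N}(1-y)_+^3 .$$
This function is $C^2$. For any symmetric matrix $a$ with $\lambda/2\le a\le2\Lambda$, and for $y<1$,
$$\operatorname{tr}(aD^2b)-b_t\ge\frac{1-y}{(4\vartheta)^{N}\vartheta}\Big[8N(1-y)^2-(24+12n\Lambda)(1-y)+12\lambda y\Big].$$
Fix $N$ so large that the bracket is nonnegative for $0\le y\le1$. The function $b$ has these further properties:

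* $b(\cdot,0)\le1_{\{|\xi|<1/2\}}$;
* $b=0$ for $|\xi|\ge9/2$;
* $b\ge2c_0>0$ on $\{|\xi|\le5/2\}\times[1,2]$.

Take $h$ from (T4) with $\beta<1/2$, and set $w=b(h,t)$. Then $w\le u$ on the parabolic boundary of $B_5(x)\times(0,T]$, and
$$\mathcal Lw=\sum b_{ij}\langle A\nabla h_i,\nabla h_j\rangle-b_t+\sum b_i\,Lh_i .$$
Where $|G-I|\le1/2$, the matrix $\langle A\nabla h_i,\nabla h_j\rangle$ lies between $\lambda/2$ and $2\Lambda$. Hence $\mathcal Lw\ge-F$ on $D=B_5(x)\times[0,2]$, where
$$F=C\big(|D^2h|+1_{\{|G-I|>1/2\}}\big)1_D .$$

By (2), $[F]_{r'}\le C/r'$ for $r'\le1$. By (T4), $\|F\|_{m,D}\to0$ as $\beta\to0$. For $\beta$ small, and $\varepsilon_0$ correspondingly small, Lemma 2 and (6) give $w-u\le c_0$. ∎

Next we show that most points can be reached through almost Euclidean balls of a definite size.

**Lemma 5.** For $\varepsilon,\theta,\delta\in(0,1)$ there is $s_0=s_0(n,\varepsilon,\theta,\delta)>0$ with the following property. If $B_\theta(x)\ne M$, there are $s\in[s_0,\theta]$ and a measurable set $\mathcal G$ such that:

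1. $|B_2(x)\setminus\mathcal G|\le\delta|B_2(x)|$;
2. each point of $\mathcal G$ is joined to $B_{\theta/2}(x)$ by a geodesic in $B_4(x)$ of length at most 3, and every $s$-ball centred on this geodesic is $\varepsilon$-Euclidean.

*Proof. Step 1.* Let $E_s$ be the set of $y\in B_8(x)$ for which $B_s(y)$ is not $\varepsilon/2$-Euclidean. We claim that for any $\beta,\bar s>0$ there is $s_0=s_0(n,\varepsilon,\theta,\beta,\bar s)>0$ such that
$$|E_s|\le\beta|B_1(x)|\quad\text{for some }s\in[s_0,\bar s].\tag{7}$$

Otherwise, take counterexamples $(M_i,x_i)$ with $s_0=1/i$. Pass to a limit $(X,x,\mathfrak m)$, with volumes normalized by $|B_1(x_i)|$. The length space $X$ is not a point, so $k\ge1$ in (T5).

Let $E_s^\infty\subset\overline{B_8(x)}$ be the analogous closed set in $X$. By (T5), $\mathfrak m(E^\infty_s)\to0$ as $s\to0$. Fix $s\le\bar s$ with $\mathfrak m(E_s^\infty)<\beta$. Balls of radius $s$ converge when their centres do, so every limit of points of $E_s\subset M_i$ lies in $E_s^\infty$. Thus $\limsup_i|E_s|/|B_1(x_i)|<\beta$, a contradiction.

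*Step 2.* We shall choose $\sigma\le\theta/12$ small, and then $\beta$ small. Take $\bar s<\min(\theta,r_0\sigma^2)$, and let $s$ satisfy (7). By (T6), some $y\in B_{\theta/4}(x)$ satisfies
$$\int_{B_3(y)}\operatorname{length}(\gamma_{yz}\cap E_s)\,dz\le C_\theta\,\beta\,|B_1(x)| .$$
Let $Z$ be the set of $z\in B_3(y)\setminus(B_\sigma(y)\cup\operatorname{Cut}(y))$ with $\operatorname{length}(\gamma_{yz}\cap E_s)<\sqrt\beta$.

For each $t\le\theta$ there is a point at distance $2t/3$ from $y$. Volume doubling then gives $|B_{t/3}(y)|\le(1-c)|B_t(y)|$. Iterating this and using Markov's inequality, we find $e=e(n)>0$ with
$$|B_3(y)\setminus Z|\le C_\theta(\sqrt\beta+\sigma^e)|B_1(x)| .$$

Let $z\in Z$ and $\ell=d(y,z)\ge\sigma$. Consider the segment $\gamma_{yz}([\sigma\ell,(1-\sigma)\ell])$, which starts in $B_{\theta/2}(x)$. If $\sqrt\beta<\sigma/2$, each of its points is within $\sqrt\beta$ of a point of the same segment outside $E_s$. If also $C\sigma^{-2}\beta^{\alpha/2}<\varepsilon/2$, then by (T7) every $s$-ball centred on the segment is $\varepsilon$-Euclidean.

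Let $\mathcal G\subset B_3(y)$ be the set of endpoints $\gamma_{yz}((1-\sigma)\ell)$, $z\in Z$. The map from $z$ to this endpoint is injective. By Bishop's comparison its Jacobian is at least $1-C\sigma$. Hence
$$|B_3(y)\setminus\mathcal G|\le|B_3(y)\setminus Z|+C\sigma|B_3(y)|.$$
Since $B_2(x)\subset B_3(y)$, property 1 holds for small $\sigma$ and $\beta$. ∎

**Proposition 6.** For each $\theta\in(0,1)$ there is $c(\theta)>0$ with the following property. Let $r\le1$ and $\theta r^2\le T\le r^2/\theta$. Let $u\ge0$ be a supersolution on $\overline{B_{5r}(x)}\times[0,T]$ with $u(\cdot,0)\ge1$ on $B_{\theta r}(x)$. Then $u(\cdot,T)\ge c(\theta)$ on $B_r(x)$.

*Proof.* Take $r=1$. If $B_\theta(x)=M$, the maximum principle gives $u\ge1$. Otherwise apply Lemma 5 with $\varepsilon=\varepsilon_0$ and a small $\delta$, to be fixed in terms of $\theta$. Put $\varrho=\sqrt{\varepsilon_0}\,s\le\theta/12$.

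Let $t\in[\theta/2,T]$ and $J=\lfloor t/\varrho^2\rfloor$. Then
$$\varrho^2\le t/J\le2\varrho^2,\qquad 3/\varrho\le J\le(\theta\varepsilon_0s_0^2)^{-1}.$$
Given $y\in\mathcal G$, choose points $y_0\in B_{\theta/2}(x),y_1,\dots,y_J=y$ on its geodesic with $d(y_i,y_{i+1})\le\varrho$. Then $B_\varrho(y_0)\subset B_\theta(x)$ and $B_\varrho(y_{i+1})\subset B_{2\varrho}(y_i)$. Applying Lemma 4 $J$ times gives $u(y,t)\ge c_0^J$. Thus
$$u\ge c_1(\theta,\delta)>0\quad\text{on }\mathcal G\times[\theta/2,T].$$

For $x'\in B_1(x)$, the cylinder $Q_{\theta/2}(x',T)$ lies in $B_2(x)\times[\theta/2,T]$. The set $\{u<c_1\}$ fills at most a fraction $C_\theta\delta$ of it. Fix $\delta$ so small that Lemma 3, with $\beta=1/2$, applies to $1-u/c_1$. It gives $u(x',T)\ge c_1/2$. ∎

## 5. Proof of Theorem 1

In Steps 1–4, $u\ge0$ is a supersolution on $B_{7/4}(x_0)\times(1/4,4]$ with $\inf_{Q^+}u\le1$. For $0<a\le1/2$ put
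$$D_a=B_{1+a}(x_0)\times(1-a,2+a).$$

**Step 1: a polynomial bound.** Let $(x,t)\in D_{1/2}$ and $r\le1/100$. We claim that
$$u(\cdot,t)\ge T\text{ on }B_r(x)\quad\Longrightarrow\quad T\le Cr^{-N}.\tag{8}$$

Proposition 6, with radius $2r$ and $\theta=1/4$, gives $u\ge cT$ on $B_{2r}(x)$ at time $t+r^2$. Repeat until the radius exceeds $1/100$. We get $u\ge cr^NT$ on $B_{1/100}(x)$ at a time $t'\in(0.5,2.6)$.

Given $(x^*,t^*)\in Q^+$, join $x$ to $x^*$ through $x_0$ by a path in $B_{3/2}(x_0)$ of length less than $5/2$. Divide both the path and $[t',t^*]$ into 250 equal pieces. On each piece apply Proposition 6 with radius $1/50$ and $\theta=1/40$. This gives $u(x^*,t^*)\ge cr^NT$, which proves (8).

**Step 2: dense cylinders.** Let $\delta_0=\delta(1/2)$ be the constant of Lemma 3, and let $J\ge1$ be an integer to be chosen. Let $z=(x,t)\in D_{1/2}$ and $(J+1)r\le1/100$. Suppose
$$|\{u\le T\}\cap P_r(z)|\le\tfrac12\delta_0|P_r(z)| .\tag{9}$$
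Lemma 3, applied to $1-u/T$, gives $u(\cdot,t)\ge T/2$ on $B_{r/2}(x)$. By (8) and Proposition 6,
$$r\le C_1T^{-1/N},\qquad u>T/\Gamma\ \text{ on }\ S_r(z):=B_r(x)\times(t+r^2,t+(J+1)r^2),\tag{10}$$
where $\Gamma=\Gamma(J)\ge2$.

**Step 3: decay of level sets.** Put $T_i=T_0\Gamma^i$ and $r_i=2C_1T_i^{-1/N}$. Choose $T_0$ so large that $(J+1)\sum r_i\le1/100$. Let
$$a_i=\tfrac12-\sum_{j=1}^ir_j\ge\tfrac14,\qquad E_i=\{u>T_i\}\cap D_{a_i}.$$

Fix $i\ge1$ and $z\in E_i$. The fraction of $P_r(z)$ on which $u\le T_i$ is continuous in $r$ and vanishes for small $r$. By (10), it exceeds $\delta_0/2$ at $r=r_i$. So equality holds in (9), with $T=T_i$, at some radius $r(z)<r_i$. Put
$$U=\bigcup_{z\in E_i}P_{r(z)}(z),\qquad U'=\bigcup_{z\in E_i}S_{r(z)}(z).$$
Then $E_i\subset U$, and $U'\subset E_{i-1}$ by (10).

By Vitali's lemma, there is a disjoint subfamily of the $P_{r(z)}(z)$ whose fivefold dilates cover $U$. Equality in (9) then gives $|U\setminus E_i|\ge c_2|U|$, with $c_2>0$ independent of $J$.

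We also have $|U|\le(1+2/J)|U'|$. To see this, fix a line $\{y\}\times\mathbb R$, and let $(t_1,t_2)$ be a component of its intersection with $U'$. Each $S_r(z)$ contributing to this component has $Jr^2\le t_2-t_1$. So the corresponding $P_r(z)$ meets the line inside $(t_1-2(t_2-t_1)/J,\,t_2)$. Sum over components and integrate in $y$.

Therefore
$$|E_i|\le(1-c_2)(1+2/J)|E_{i-1}|.$$
Fix $J$ so that this factor is less than 1. Then for some $\nu>0$ and all $T>0$,
$$|\{u>T\}\cap D_{1/4}|\le CT^{-2\nu}|Q|.\tag{11}$$
In particular, $\|u\|_{\nu,Q^-}\le C$.

**Step 4: solutions.** Suppose now that $\mathcal Lu=0$. Let $d(z)\le1$ be the parabolic distance from $z$ to the complement of $D_{1/4}$, and let $N'=(n+2)/(2\nu)$. Let $z$ maximize $d^{N'}u$ on $\overline{D_{1/4}}$. We may assume that the maximum is positive.

With $r=d(z)/2$, we have $u\le2^{N'}u(z)$ on $\overline{Q_r(z)}$. So the function
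$$v=\frac{u-u(z)/2}{2^{N'}u(z)}$$
is at most 1 there, and $v(z)=2^{-N'-1}$. Lemma 3 with $\beta=2^{-N'-2}$ forces
$$|\{u>u(z)/2\}\cap Q_r(z)|\ge c\,r^{n+2}|Q| .$$
By (11), $r^{N'}u(z)\le C$. Since $d\ge1/4$ on $Q^-$, we get $\sup_{Q^-}u\le C$.

**Step 5: source terms.** Let $u\ge0$ be smooth on $Q$, and let $F=\mathcal Lu$. Choose a smooth domain $\Omega$ with $B_{7/4}(x_0)\subset\Omega\Subset B_2(x_0)$. Solve $\mathcal Lv_\pm=-F^\pm$ in $\Omega\times(1/4,4]$ with zero parabolic boundary data. Since $p>(n+2)/2\ge2>m$, Lemma 2 and (5) give
$$0\le v_\pm\le C_p\|F^\pm1_{\Omega\times(1/4,4]}\|_{p,Q}.$$

The function $u+v_+\ge u$ is a supersolution, and $u+v_+-v_-+\sup v_-\ge u$ is a solution. Steps 3 and 4, applied to multiples of these functions, give (W$_p$) and (H$_p$).

**Step 6: measurable coefficients.** Condition (C) defines a convex, $O(n)$-invariant set of matrices. Mollify $A$ in local orthonormal frames and patch with a partition of unity. This gives smooth $A_j$ that satisfy (C) and converge to $A$ boundedly a.e. Since $D^2u$ is bounded on $\Omega\times(1/4,4]$, we have $\mathcal L_ju\to\mathcal Lu$ in $L^p$ there. Apply Step 5 to $\mathcal L_j$ and let $j\to\infty$. ∎

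## 6. Proof of Theorem 2

We build a manifold in which the diffusion generated by $L$ is attracted to a neighbourhood of a line and is pushed along it. Notation in this section is independent of Sections 2–5.

### Parameters

Write $n-2=k+l$ with $d:=k-l\in\{0,1\}$, so that $k\ge2$ and $l\ge1$. Choose $a_0,b_0>0$ with
$$ka_0-lb_0=1=ka_0^2+lb_0^2 .$$
They exist because, along the line $ka-lb=1$, $b\ge0$, the quadratic expression increases from $1/k$ to infinity. Note that $a_0<1$.

We choose $\mu_1,\mu_2>0$ with $k\mu_1a_0<l\mu_2b_0$ as follows.

*Case (a).* Decrease $\kappa>1$ if necessary, so that $\kappa a_0<1$. Put $\mu_1=1-\kappa a_0$ and $\mu_2=1+\kappa b_0$. Then
$$k(\mu_1-1)^2+l(\mu_2-1)^2=\kappa^2,\qquad k\mu_1a_0-l\mu_2b_0=1-\kappa<0.$$

*Case (b).* Put $\mu_1=1-\omega$, $\mu_2=1+\omega$ and $S=ka_0+lb_0>1$. Substituting $ka_0=(S+1)/2$ and $lb_0=(S-1)/2$ into the quadratic relation gives
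$$(n-3)S^2+(S-d)^2=(n-2)(n-3).$$
Since $(S-d)^2\le S^2$, we get $S^2\ge n-3$. Hence $k\mu_1a_0-l\mu_2b_0=1-\omega S<0$.

Now take $a=a_0$ and $b$ slightly smaller than $b_0$, so that
$$\sigma:=ka-lb>1>ka^2+lb^2,\qquad k\mu_1a<l\mu_2b.\tag{12}$$

### The metric

On $M'=\mathbb R^{k+1}\times S^l$ take
$$g'=dr^2+f^2g_{S^k}+h^2g_{S^l},\qquad f=r(1+r^2)^{(a-1)/2},\quad h=(1+r^2)^{-b/2}.$$
Put
$$s=\frac{r^2}{1+r^2},\qquad X=\frac{rf'}f=1-(1-a)s,\qquad Y=-\frac{rh'}h=bs,\qquad \Sigma=kX-lY.$$
Then $a\le X\le1$, $X'\le0\le Y'$, and $\sigma\le\Sigma\le k-lbs$. The eigenvalues of $r^2\operatorname{Ric}_{g'}$ on $\partial_r$, $TS^k$ and $TS^l$ are, respectively,
$$\begin{aligned}k(X-X^2-rX')-l(Y+Y^2-rY')&\ge(\sigma-ka^2-lb^2)s,\\(k-1)r^2f^{-2}-rX'-X(\Sigma-1)&\ge lbs,\\(l-1)r^2h^{-2}+rY'+Y(\Sigma-1)&\ge b(\sigma-1)s .\end{aligned}$$
Thus $\operatorname{Ric}_{g'}\ge c/(1+r^2)$.

Let $j=(\sigma-1)/2$ and $v=(1+r^2)^{-j/2}$. Then
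$$r^2\Delta v/v=j^2s^2-2js(1-s)-js(\Sigma-1)\le-j^2s.$$
So $\Delta v<0$ everywhere. Also $|D^2v|\le C/(1+r^2)$.

Put $w=1+\varepsilon_1v$. The metric $g'+w^2dz^2$ on $M=M'\times\mathbb R$ has Ricci tensor $\operatorname{Ric}_{g'}-D^2w/w$ on $TM'$, and Ricci eigenvalue $-\Delta w/w$ on $\partial_z$. Both are positive for small $\varepsilon_1>0$.

Choose a smooth $\chi(r)\ge0$ supported in $(1,6)$, with $\chi=1$ on $[2,5]$. Put $\varphi=\varepsilon_2\chi(r)\sin z$ and
$$g=dr^2+f^2e^{2\varphi/k}g_{S^k}+h^2e^{-2\varphi/l}g_{S^l}+w^2dz^2 .$$
The perturbation is periodic in $z$ and compactly supported in $r$. Hence $\operatorname{Ric}_g>0$ for small $\varepsilon_2>0$. The functions $r$ and $z$ are 1-Lipschitz and the map $(r,z)$ is proper, so $g$ is complete.

### The operator

Let $A$ have eigenvalue 1 on $\partial_r$ and $\partial_z$, eigenvalue $\lambda_1$ on $TS^k$, and eigenvalue $\lambda_2$ on $TS^l$, where
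$$(\lambda_1,\lambda_2)=\begin{cases}(1,1),&r\le1/2,\\(1+\delta\cos z,\,1),&1\le r\le6,\\(\mu_1,\mu_2),&r\ge7.\end{cases}$$
In between, interpolate by smooth convex combinations. For small $\delta>0$, $A$ is smooth, uniformly elliptic, and obeys the prescribed constraint.

For $U=U(r,z)$,
$$LU=U_{rr}+w^{-2}U_{zz}+\beta U_r+\delta\varepsilon_2w^{-2}\chi\cos^2\!z\;U_z,$$
where
$$\beta=\frac{w'}w+k\lambda_1\frac{f'}f+l\lambda_2\frac{h'}h+(\lambda_1-\lambda_2)\varphi_r .$$
By (12), $r\beta\to k\mu_1a-l\mu_2b<0$ as $r\to\infty$.

### A global supersolution

Choose $\alpha>0$ and a smooth $\bar\beta(r)\ge\sup_z\beta$ on $[1,\infty)$, with $\bar\beta=-\alpha/r$ for large $r$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ for $r\le3$ and $\zeta=1$ for $r\ge4$. Define $\Phi=0$ for $r\le3$, and
$$\Phi'(r)=\zeta(r)\exp\Big(-\int_1^r\bar\beta\Big)\quad\text{for }r\ge3 .$$
Then $\Phi\sim cr^{1+\alpha}$ as $r\to\infty$, and $L\Phi\le C1_{\{3\le r\le4\}}$.

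Let $0\le\chi_1(r)\le1$ be smooth, supported in $(2,5)$, and equal to 1 on $[3,4]$. Then
$$L(\chi_1\cos^2z)\ge2w^{-2}\chi_1\sin^2z-C1_{\{2\le r\le5\}}\cos^2z .$$
Also $Lz=\delta\varepsilon_2w^{-2}\chi\cos^2z$. So for small $\eta\in(0,1)$, the function $Z=z+\eta\chi_1\cos^2z$ satisfies $LZ\ge c1_{\{3\le r\le4\}}$. For large $C_1$, therefore,
$$L(\Phi-C_1Z)\le0\quad\text{on }M .$$

### Failure of the Harnack inequality

Fix $o$ with $r(o)=z(o)=0$. The Lipschitz domain $\{r<4R,\ |z|<4R\}$ contains $B_{4R}(o)$. Solve $Lu=0$ in it, with $u=\cos(\pi z/8R)$ on $\{r=4R\}$ and $u=0$ on $\{|z|=4R\}$. Then $u>0$ inside.

By the maximum principle,
$$u\le\frac{\Phi+C_1(4R+1-Z)}{\Phi(4R)},\qquad\text{so}\qquad u(o)\le CR^{-\alpha}.$$

For a lower bound, consider on $\{R/4\le r\le4R,\ |z|\le4R\}$ the function
$$V=e^{-4N}\big(e^{Nr/R}\cos(\pi z/8R)-e^{N/4}\big).$$
For large $R$ we have $\chi=0$ and $|\beta|\le C/R$ in this region. So $LV\ge0$ for a large $N$ independent of $R$. Also $V\le u$ on the boundary of the region. Hence $u\ge c>0$ on $\{r=R/2,\ z=0\}$, and this set meets $B_R(o)$. This proves the theorem for $n\ge5$.

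### Dimension four

Use $(M',g')$ with $k=2$ and $l=1$. Take $A=I$ on $T\mathbb R^3$, and let $A$ have a constant eigenvalue $\lambda_2$ on $TS^1$ with $2a-\lambda_2b<-2$. The construction above, with $\alpha=2$, gives $\Phi\sim cr^3$ and $L\Phi\le C_1$.

Solve $\mathcal Lu=0$ in $\{r<4R\}\times(0,4R^2]$, with initial value 0 and lateral value $t/4R^2$. Then $u\le(\Phi+C_1t)/\Phi(4R)$, so $u(o,4R^2)\le C/R$ when $r(o)=0$.

For large $N$ and then small $c$, both independent of $R$, the function
$$c\big(e^{N(r/R+2t/R^2)}-e^{17N/4}\big)$$
is a subsolution on $\{R/4\le r\le4R\}\times[0,2R^2]$. It lies below $u$ on the parabolic boundary. So $u\ge c'>0$ at $r=R/2$, $t=2R^2$. Thus $\sup_{Q^-}u/\inf_{Q^+}u\to\infty$ as $R\to\infty$. ∎

## 7. Proof of Theorem 3

Constants now depend on $n,\lambda,\Lambda,a_L$. Let $\Omega'$, $z_0$ and $\rho$ be as in the proof of Lemma 2. We first prove a replacement for Lemma 1. Let $z=(x,t)$, with $B_{5r}(x)\subset\Omega'$ and $t+9r^2<t_0$. We claim that
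$$\|\rho\|_{(n+1)/n,P_r(z)}\le C\|\rho\|_{1,P_{3r}(z)}.\tag{13}$$

For a test function $\phi\ge0$, let $V\phi$ solve $\mathcal LV\phi=-\phi$ in $\Omega'\times\mathbb R$, vanishing on $\partial\Omega'$ and at early times. Then $V\phi(z_0)=\int\rho\phi$.

Let $\phi$ be supported in $P_r(z)$. By the maximum principle, $S=\sup V\phi$ is attained at some $z_1\in\operatorname{supp}\phi$. Apply (W$_{n+1}$) from [KKL] to $S-V\phi$ on $Q_{4r}(z_1)$. This function vanishes at $z_1$ and equals $S$ on the corresponding cylinder $Q^-$. Therefore
$$S\le Cr^2\|\phi\|_{n+1,P_r(z)}.$$

Choose a smooth $\psi$ with $1_{P_{2r}(z)}\le\psi\le1_{P_{3r}(z)}$. For $(y,s)\in P_r(z)$, compare $V\psi$ on $Q_r(y,s)$ with the function
$$(x',t')\mapsto c\big(t'-s+r^2-d_y(x')^2\big).$$
By (D), $Ld_y^2\le2(a_L+\Lambda)$. At cut points this holds in the barrier sense, by Calabi's device of moving $y$ slightly along a minimizing geodesic. So for small $c$ the comparison gives $V\psi\ge cr^2$ on $P_r(z)$.

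It follows that $V\phi\le S(cr^2)^{-1}V\psi$ on $\operatorname{supp}\phi$, and hence everywhere by the maximum principle. Evaluating at $z_0$ gives
$$\int\rho\phi\le C\|\phi\|_{n+1,P_r(z)}\int_{P_{3r}(z)}\rho .$$
By duality, this is (13).

By (T3), (4) holds with some $q>(n+1)/n$ on the balls used in the proof of Lemma 2. So Lemma 2 holds with $m=q/(q-1)<n+1$. Choose $p$ with
$$\max\big(m,(n+2)/2\big)<p<n+1,$$
so that (5) holds.

Scale to $R=1$. Carry out Step 5 of Section 5 on a smooth cylinder relatively compact in $Q$ and containing $Q_{2R'}(x_0,4)$, where $R'<1$. In place of Steps 3 and 4, use the inequalities of [KKL] for supersolutions and solutions. Letting $R'\uparrow1$ gives (W$_p$) and (H$_p$). ∎
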